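\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}

\title{On the structure and the order of the autotopism groups of finite semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Autotopism groups have been computed for several families of finite semifields, most recently for the cyclic ones. Much less is known about the autotopism group of an arbitrary finite semifield, which Hughes conjectured in 1959 to be solvable.

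In this paper, we prove a structure theorem for all finite semifields. If $\cS$ has dimension $n$ over its center $\F_q$, then its autotopism group has a metabelian subgroup of index at most $2^{O((\log n)^4)}$, independently of $q$. Thus Hughes' conjecture holds up to this index; the conjecture itself remains open. We also determine how large an autotopism group can be. If $N=q^n$, its order is at most $qN^{1+o(1)}$, and this is attained by twisted fields and by cyclic semifields defined by quadratic polynomials. In particular, a proper semifield has at most $N^{4/3+o(1)}$ autotopisms, and the exponent $4/3$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{finite semifield} is a finite unital algebra without zero divisors in which multiplication need not be associative. It is \emph{proper} if it is not a field. Since the work of Albert \cite{Albert} and Knuth \cite{Knuth}, semifields have been studied up to isotopy, and the corresponding group of symmetries is the \emph{autotopism group} $\Aut(\cS)$. It is the stabilizer of a triangle in the projective plane coordinatized by $\cS$, and it is also the automorphism group of the associated full-rank maximum rank distance (MRD) code. We refer to \cite{HP,LP} for background.

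Most of our knowledge of these groups comes from individual families, such as the twisted fields \cite{Albert,BJJ}. For cyclic semifields, the computation was begun by Sandler \cite{Sandler}, continued by Dempwolff \cite{Dempwolff}, and recently completed by Santonastaso and Zhou \cite{SZ}. For the cyclic semifield of order $q^{ms}$ given by an irreducible polynomial of degree $s\ge2$ in $\F_{q^m}[X;\sigma]$, $m\geq 2$, they obtain
\begin{equation}\label{eq:SZ}
|\Aut(\cS)|=|\cH_F|\;m\,\frac{(q^s-1)(q^m-1)^2}{q-1},
\end{equation}
apart from one case with $m=s=2$. Here $\cH_F$ is a group of automorphisms of $\F_{q^s}$. The group is thus a large abelian group extended by a small one. New families continue to appear \cite{KSZ,NZ}, and no classification is in sight. It is therefore natural to ask which features of \eqref{eq:SZ} are shared by all semifields.

The main open problem in this direction is the conjecture of Hughes \cite{Hughes} that $\Aut(\cS)$ is always solvable; see \cite[Chapter VIII]{HP} and \cite[Problem 11.76]{Kourovka}. Burmester and Hughes \cite{BH} proved it when the dimension over a nucleus is odd. Particular nonsolvable groups have been investigated by Kravtsova, see for instance \cite{Kravtsova}. Kallaher \cite{Kallaher} conjectured that, for a proper semifield, $\Aut(\cS)$ has at least five orbits on the points off the sides of the triangle. Kallaher and Liebler \cite{KL} studied this question under a solvability hypothesis, and Liebler \cite{Liebler} investigated the representations of autotopism groups.

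General methods give little information. The standard argument with generating sets \cite{Miller} yields $|\Aut(\cS)|\le N^{O(\log\log N)}$ for a semifield of order $N$. The Jordan-type theorems for linear groups \cite{Collins,LarsenPink} involve indices that are factorial in the dimension, and so exceed every power of $N$ when the characteristic is fixed.

\subsection{Our contribution}
Throughout, $\cS$ is a finite semifield with center $\F_q$, where $q=p^h$, and of order $N=q^n$. We write $G=\Aut(\cS)$, and $G_0$ for the normal subgroup of $\F_q$-linear autotopisms. The quotient $G/G_0$ is cyclic of order dividing $h$. Logarithms are to base $2$.

Our first main result shows that every autotopism group is a large abelian group extended by a small one.

\begin{theorem}\label{thm:structure}
There is an absolute constant $C$ with the following property. For every finite semifield, $G$ has an abelian normal subgroup $A\le G_0$ of order prime to $p$ such that
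\[
|G_0:A|\le 2^{C(\log n)^4}.
\]
In particular, $G$ has a metabelian subgroup of index at most $2^{C(\log n)^4}$.
\end{theorem}

This is Hughes' conjecture up to an index that is quasipolynomial in $\log N$. We do not prove the conjecture itself: Theorem~\ref{thm:structure} does not exclude any fixed simple group in all dimensions.

Our second main result determines the largest possible order of $G$.

\begin{theorem}\label{thm:order}
As $N\to\infty$, uniformly over all finite semifields,
\[
|\Aut(\cS)|\le q\,N^{1+o(1)}.
\]
Moreover, $|\Aut(\cS)|\le c(n)\,h\,q^{n+1}$, where $c(n)$ depends only on $n$.
\end{theorem}

The bound is sharp in every dimension that occurs. Fields attain it for $n=1$, and twisted fields attain it for all $n\ge3$ and $q\ge3$. By \eqref{eq:SZ}, so do the cyclic semifields with $s=2$. Thus these semifields are asymptotically as symmetric as any semifield with the same order and center. We also obtain the following consequences.

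\begin{corollary}\label{cor:main}
\begin{enumerate}[label=\textup{(\roman*)}]
\item As $N\to\infty$, the limit points of $\log|\Aut(\cS)|/\log N$ that exceed $1$ are exactly
\[
2,\quad \tfrac43,\quad \tfrac54,\quad \tfrac65,\quad \tfrac76,\ \dots
\]
\item Let $\varepsilon>0$. If $N$ is sufficiently large and $|\Aut(\cS)|\ge N^{5/4+\varepsilon}$, then $\cS$ is a field or is isotopic to a generalized twisted field of dimension $3$ over its center.
\item If $\cS$ is proper, then $|\Aut(\cS)|\le N^{4/3+o(1)}$. Hence its plane has at most $N^{13/3+o(1)}$ collineations, and $\Aut(\cS)$ has at least $N^{2/3-o(1)}$ orbits on the points off the sides of the triangle. All three exponents are best possible.
\end{enumerate}
\end{corollary}

In particular, Kallaher's conjecture holds for all sufficiently large orders, with no solvability hypothesis.

The proofs have three steps. We first show that $p$-subgroups of $G$ act freely, which allows us to lift the representations of $G_0$ to characteristic zero. We then combine the growth of subsemifields with the structure of primitive complex linear groups; here we use the classification of finite simple groups. Finally, we place $A$ in a diagonal algebraic group and bound its dimension by $n+1$, using fractional matchings in the support of the multiplication tensor.

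\subsection{Organization of this paper}
Section~\ref{sec:prelim} contains the background on semifields and finite groups. Section~\ref{sec:p} deals with $p$-subgroups. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure}. In Section~\ref{sec:order}, we prove Theorem~\ref{thm:order} and derive Corollary~\ref{cor:main}.

\section{Preliminaries on Semifields and Finite Groups}\label{sec:prelim}

\subsection{Autotopisms, nuclei and center}
Let $\star$ be the multiplication of $\cS$. Put $V_1=V_2=\cS$ and $V_3=\mathrm{Hom}(\cS,\F_p)$, and define
\[
T:V_1\times V_2\times V_3\longrightarrow\F_p,\qquad T(x,y,z)=z(x\star y).
\]
This trilinear form is \textbf{nonsingular}: fixing a nonzero vector in any one of the three spaces gives a nondegenerate pairing of the other two. The \textbf{autotopism group} $G$ is the stabilizer of $T$ in $\GL(V_1)\times\GL(V_2)\times\GL(V_3)$. Any two components of an autotopism determine the third.

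We use the standard description of the nuclei and the center in terms of linear maps; see \cite[Section 2.2]{SZ}. Let
\[
\Lambda_1=\{(b,c)\in\End(V_2)\times\End(V_3):T(x,by,z)=T(x,y,cz)\text{ for all }x,y,z\},
\]
and define $\Lambda_2,\Lambda_3$ symmetrically. These are fields, isomorphic to the three \textbf{nuclei}. The field $\Lambda_i$ acts on the two spaces $V_j$ with $j\ne i$, and we denote both actions by juxtaposition. The kernel of $G$ on $V_i$ is isomorphic to $\Lambda_i^\times$.

The \textbf{center} is the field $\F_q$ of all triples $(a,b,c)$ of endomorphisms satisfying
\begin{equation}\label{eq:center}
T(ax,y,z)=T(x,by,z)=T(x,y,cz)\qquad\text{for all }x,y,z.
\end{equation}
It makes each $V_i$ an $n$-dimensional $\F_q$-space. We have $T=\mathrm{Tr}_{\F_q/\F_p}\circ T_q$ for a unique $\F_q$-trilinear form $T_q$, which is again nonsingular. The group $G$ acts by field automorphisms on each nucleus and on the center. Its kernel on the center is $G_0$, which is the $\F_q$-linear stabilizer of $T_q$.

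\subsection{Planar subgroups}
For a group $H$ acting on a space $V$, let $V^H$ be the space of fixed vectors. A subgroup $H\le G$ is \textbf{planar} if $V_1^H\neq0$ and $V_2^H\ne0$. In this case, choose nonzero fixed vectors $x_0\in V_1$ and $y_0\in V_2$, and put
\[
(x\star y_0)\circ(x_0\star y)=x\star y .
\]
Then $\cS'=(\cS,+,\circ)$ is a semifield with identity $x_0\star y_0$, on which $H$ acts faithfully by automorphisms. As $H$-modules, $V_1$ and $V_2$ are isomorphic to $\cS'$, and $V_3$ is isomorphic to its dual. The following fact is classical.

\begin{lemma}\label{lem:double}
Let $K\le H$ be planar subgroups of $G$. If $V_1^K\neq V_1^H$, then $\dim V_1^K\ge2\dim V_1^H$. If $V_1^K=V_1$, then $K=1$.
\end{lemma}

\begin{proof}
The second assertion holds because $K$ is faithful on $\cS'$. For the first, let $\cS_0\subsetneq\cS_1$ be the subsemifields of $\cS'$ fixed by $H$ and $K$, and take $y\in\cS_1\setminus\cS_0$. For $a,b\in\cS_0$ with $a\ne0$, the unique solution of $a\circ u=b$ lies in $\cS_0$. Hence $\cS_0\cap(\cS_0\circ y)=0$, and both spaces lie in $\cS_1$.
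\end{proof}

\subsection{Results from group theory}
We shall use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $X$ be a finite group with Fitting subgroup $R$, and let $E$ be the product of its components $Q_1,\dots,Q_v$. Then $C_X(RE)\le RE$. The group $E/Z(E)$ is the direct product of the simple groups $Q_i/Z(Q_i)$, and $\Aut(E)$ embeds in $\Aut(E/Z(E))$; see \cite[Chapter 9]{Isaacs}.
\item\label{F2} A finite group with an abelian subgroup of index $m$ has a characteristic abelian subgroup of index at most $m^2$. This is the Chermak--Delgado theorem \cite[Theorem 1.41]{Isaacs}.
\item\label{F3} Let $V$ be a projective $\F_qX$-module. Then there is a $\CC X$-module $W$ such that $\dim_{\CC}W^H=\dim_{\F_q}V^H$ for every $H\le X$. Indeed, $V$ lifts to a projective lattice in characteristic zero \cite[Section 14.4]{Serre}, and both dimensions count the summands of $V|_H$ isomorphic to the projective cover of the trivial module.
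\item\label{F4} Let $L$ be a nonabelian finite simple group. Then $L$ is generated by two elements, so $|\Aut(L)|\le|L|^2$. If $L$ is not alternating and has a nontrivial complex projective representation of degree $\delta$, then $\log|L|=O((\log\delta)^2)$.
\end{enumerate}
Only \ref{F4} depends on the classification of finite simple groups. Its last assertion follows from the bounds of Landazuri and Seitz \cite{LS}: a group of Lie type of rank $r$ over $\F_s$ has $\log|L|=O(r^2\log s)$ and $r\log s=O(\log\delta)$. The sporadic groups affect only the implied constant.

\section{Autotopisms of $p$-power order}\label{sec:p}

The aim of this section is to prove a normal basis theorem for $p$-groups of autotopisms. Dimensions are taken over $\F_p$. The first lemma is elementary, and we make no claim of novelty for it; compare \cite{Ganley,KL,Liebler}.

\begin{lemma}\label{lem:jordan}
Let $g\ne1$ be an automorphism of $\cS$ of $p$-power order. Then all Jordan blocks of $g$ have the same size, and this size is divisible by $p$. Hence $\dim\cS^g\le\frac1p\dim\cS$, with equality if $g$ has order $p$.
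\end{lemma}

\begin{proof}
Put $\Delta=g-1$, and let $j\ge2$ be its nilpotency index. Choose $x$ such that $a=\Delta x$ is a nonzero fixed vector. Choose $y$ such that $b=\Delta^{j-1}y\ne0$; then $b$ is also fixed. By induction on $i$,
\[
\Delta^i(x\star y)=x\star\Delta^iy+i\,a\star g\Delta^{i-1}y .
\]
For $i=j$, this gives $j\,(a\star b)=0$, so $p\mid j$.

For $c\in\cS^g$, we have $\Delta^{j-1}(c\star y)=c\star b$. Hence the image of $\Delta^{j-1}$ contains $\cS^g\star b=\ker\Delta$, and all blocks have size $j$. If $g$ has order $p$, then $j\le p$.
\end{proof}

The next lemma replaces Dedekind's theorem on the independence of automorphisms, whose usual proof needs associativity.

\begin{lemma}\label{lem:two}
Let $g$ and $z\neq1$ be commuting automorphisms of $\cS$ of $p$-power order, and assume that $\cS^z\subseteq\cS^g$. Then, for some integer $\mu$, the fixed space of $gz^{-\mu}$ strictly contains $\cS^z$.
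\end{lemma}

\begin{proof}
Put $\cS_0=\cS^z$ and $U=\{x:(z-1)x\in\cS_0\}$, so that $U\supsetneq\cS_0$. For $x\in U$, we have
\[
(z-1)(g-1)x=(g-1)(z-1)x=0,
\]
so $(g-1)x\in\cS_0$. Both $z-1$ and $g-1$ commute with right multiplication by elements of $\cS_0$. In particular, $z-1$ maps $U$ onto $\cS_0$, with kernel $\cS_0$. There is therefore a linear map $\lambda:\cS_0\to\cS_0$ such that
\[
(g-1)x=\lambda\bigl((z-1)x\bigr)\quad(x\in U),\qquad
\lambda(a\star b)=\lambda(a)\star b\quad(a,b\in\cS_0).
\]
For every polynomial $f$, the map $f(\lambda)$ is left multiplication by $f(\lambda)(1)$ on $\cS_0$. It is thus zero or invertible, and $\F_p[\lambda]$ is a field.

Extend scalars to $\overline\F_p$, and denote the extended spaces by a bar. Then $\lambda$ is diagonalizable. Let $\mu$ be an eigenvalue, let $\epsilon\in\overline\F_p[\lambda]$ be the projection onto its eigenspace, and put $a=\epsilon(1)$. Left multiplication by $a$ on $\overline\cS_0$ equals $\epsilon$. Hence
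\[
a\ne0,\qquad a\star a=a,\qquad \lambda a=\mu a.
\]
Choose $x\in\overline U$ with $zx=x+a$. Then $gx=x+\mu a$.

Let $L_a$ and $L_x$ be the left multiplications by $a$ and $x$ on $\overline\cS$. Write $\overline\cS=B\oplus B'$, where $L_a$ is invertible on $B$ and nilpotent on $B'$, and let $\pi$ be the projection onto $B$. Note that $a\in B$. Since $g$ and $z$ commute with $L_a$, they commute with $\pi$. The endomorphism
\[
\Theta=(L_a|_B)^{-1}\,\pi\,L_x|_B
\]
of $B$ therefore satisfies
\[
z\Theta z^{-1}=\Theta+1,\qquad g\Theta g^{-1}=\Theta+\mu.
\]
Put $b=(\Theta^p-\Theta)a$. Then $zb=b$ and $gb=b+(\mu^p-\mu)a$. Every vector fixed by $z$ is fixed by $g$, so $\mu\in\F_p$.

As $\F_p[\lambda]$ is a field, it follows that $\lambda$ is the scalar $\mu$. Thus $g$ and $z^\mu$ agree on $U$.
\end{proof}

\begin{theorem}\label{thm:free}
Let $P$ be a $p$-subgroup of $G$. Then $\dim V_i=|P|\dim V_i^P$ for each $i$, and $V_i$ is a free $\F_pP$-module. Consequently, the Sylow $p$-subgroups of $G_0$ have order dividing $n$, and each $V_i$ is a projective $\F_qG_0$-module.
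\end{theorem}

\begin{proof}
A $p$-group fixes a nonzero vector in every nonzero module over $\F_p$, so $P$ is planar. We may therefore assume that $P$ is a group of automorphisms of $\cS$. We prove that $\dim\cS=|P|\dim\cS^P$ by induction on $|P|$.

Let $z\in P$ be central of order $p$. By Lemma~\ref{lem:jordan}, the subsemifield $\cS^z$ has dimension $\frac1p\dim\cS$. Suppose that $g\in P$ acts trivially on it. By Lemma~\ref{lem:two}, some $gz^{-\mu}$ has a fixed space of dimension greater than $\frac1p\dim\cS$. This element is trivial by Lemma~\ref{lem:jordan}. Thus $P/\langle z\rangle$ acts faithfully on $\cS^z$, and the induction hypothesis gives the formula.

The module $\cS$ embeds in its injective hull, which is free of rank $\dim\cS^P$. By the formula, the two modules are equal. So $V_1$, $V_2$ and the dual module $V_3$ are free.

If $P\le G_0$, the formula also holds for dimensions over $\F_q$, and the same argument shows that $V_i$ is free over $\F_qP$. Finally, a module that is free over a Sylow $p$-subgroup is projective.
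\end{proof}

\begin{remark}
Let $k$ be the dimension of $\cS$ over a nucleus. The autotopisms centralizing that nucleus form a normal subgroup with cyclic quotient. By the dimension formula, its Sylow $p$-subgroups have order dividing $k$. For instance, if $p=2$ and $4\nmid k$, this subgroup has a normal $2$-complement, and $G$ is solvable by the Feit--Thompson theorem; compare \cite{BH,Ganley}.
\end{remark}

\section{Structural results on the autotopism group}\label{sec:structure}

By Theorem~\ref{thm:free} and \ref{F3}, there are $\CC G_0$-modules $W_1,W_2$ of dimension $n$ such that
\[
\dim_\CC W_i^H=\dim_{\F_q}V_i^H\qquad\text{for every }H\le G_0.
\]
In particular, Lemma~\ref{lem:double} holds for subgroups of $G_0$ with $W_1$ in place of $V_1$. Put
\[
t=\lfloor\log n\rfloor+2 .
\]

We first show that it is enough to find one-dimensional subspaces, which we call lines, with short orbits.

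\begin{lemma}\label{lem:lines}
Let $H\le G_0$ and $J\ge1$. Assume that, for every $K\le H$, every nonzero $\CC K$-module of dimension at most $n$ contains a line whose $K$-orbit has length at most $J$. Then $H$ has an abelian subgroup of index at most $J^t$ that is generated by at most $t$ elements.
\end{lemma}

\begin{proof}
We construct lines $\ell_1,\ell_2,\dots$ and subgroups $H=H_0\ge H_1\ge\cdots$, where $H_j$ is the stabilizer of $\ell_j$ in $H_{j-1}$ and $|H_{j-1}:H_j|\le J$. Let $K_j$ be the normal subgroup of $H_j$ acting trivially on $\ell_1,\dots,\ell_j$.

Choose $\ell_1\subseteq W_1$ and $\ell_2\subseteq W_2$. Then $K_j$ is planar for all $j\ge2$. Suppose that $j\ge2$ and $K_j\ne1$. By Lemma~\ref{lem:double}, $W_1^{K_j}$ is a proper subspace of $W_1$. It is $H_j$-invariant, and we choose $\ell_{j+1}$ in an $H_j$-invariant complement. The group $K_{j+1}\le K_j$ fixes both $W_1^{K_j}$ and $\ell_{j+1}$ pointwise. Hence
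\[
\dim W_1^{K_{j+1}}\ge2\dim W_1^{K_j}.
\]
It follows that $2^{j-2}\le\dim W_1^{K_j}\le n$ at every stage. So $K_j=1$ for some $j\le t$, and $H_j$ embeds in $(\CC^\times)^j$.
\end{proof}

A \textbf{section} of a group is a quotient of one of its subgroups.

\begin{lemma}\label{lem:rank}
Every elementary abelian $3$-group that is a section of $G_0$ has rank at most $t^2$.
\end{lemma}

\begin{proof}
Such a section is a quotient of a $3$-subgroup $H$. Every irreducible complex representation of a $3$-group is induced from a one-dimensional representation, so Lemma~\ref{lem:lines} applies to $H$ with $J=n$. The section therefore has order at most $3^tn^t$, which is at most $3^{t^2}$.
\end{proof}

The next lemma follows the usual analysis of primitive linear groups, as in \cite{Collins}, and keeps track of the alternating components.

\begin{lemma}\label{lem:primitive}
Let $X\le\GL_\delta(\CC)$ be a finite irreducible primitive group. Assume that its elementary abelian $3$-sections have rank at most $\rho$, where $\rho\ge2$. Then
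\[
\log|X:Z(X)|=O\bigl((\log\delta)^2+\rho\log\rho\bigr).
\]
\end{lemma}

\begin{proof}
Put $Z=Z(X)$, and use the notation of \ref{F1}. By Clifford's theorem, every normal subgroup of $X$ acts homogeneously. In particular, every abelian normal subgroup lies in the group $Z$ of scalars.

We first consider $R$. If $R$ had nilpotency class $c\ge3$, the term $\gamma_{c-1}(R)$ of its lower central series would be abelian and normal in $X$. It would then be central, which is impossible. Hence $[R,R]\le Z(R)=Z$.

Under conjugation by $R$, every element of $R$ is therefore an eigenvector in the space of $\delta\times\delta$ matrices. Elements in different cosets of $Z$ afford different characters, and so they are linearly independent. Thus $m=|R:Z|\le\delta^2$.

The group $R/Z$ is generated by the images of at most $2\log\delta$ elements of $R$. An automorphism of $R$ that is trivial on $Z$ fixes the $m$-th power of each of them. There are therefore at most $m$ choices for the coset of the image of such an element, and at most $m$ choices within that coset. Consequently,
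\[
|X:C_X(R)|\le\delta^{8\log\delta}.
\]

Now put $L_i=Q_i/Z(Q_i)$. By \ref{F1}, $C_X(RE)$ is an abelian normal subgroup, so it equals $Z$. Hence $C_X(R)/Z$ embeds in $\Aut(L_1\times\dots\times L_v)$, and \ref{F4} gives
\[
|C_X(R):Z|\le v!\prod_{i=1}^v|L_i|^2 .
\]
An irreducible constituent of the restriction to $E$ is faithful. It is a tensor product of representations of the $Q_i$ of degrees $\delta_i\ge2$, where $\prod\delta_i\le\delta$. Thus $v\le\log\delta$. By \ref{F4}, the nonalternating $L_i$ contribute
\[
O\Bigl(\sum_i(\log\delta_i)^2\Bigr)=O\bigl((\log\delta)^2\bigr)
\]
to the logarithm of the product.

Finally, let the alternating $L_i$ have degrees $m_i\ge5$. Their direct product contains an elementary abelian $3$-group of rank $\sum\lfloor m_i/3\rfloor\ge\frac15\sum m_i$. Hence $\sum m_i\le5\rho$, and $\prod m_i!\le(5\rho)^{5\rho}$. This proves the claim.
\end{proof}

We are now ready to prove the structure theorem.

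\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $n=1$, we may take $A=G_0\cong\F_q^\times\times\F_q^\times$. Assume that $n\geq 2$.

Let $K\le G_0$, and consider a nonzero $\CC K$-module of dimension at most $n$. An irreducible submodule is induced from a primitive module $U$ of a subgroup $K'$ with $|K:K'|\le n$. Let $X$ be the image of $K'$ in $\GL(U)$. Every line of $U$ has a $K$-orbit of length at most $n\,|X:Z(X)|$. By Lemmas~\ref{lem:rank} and~\ref{lem:primitive}, this is at most $J=2^{O(t^2\log t)}$.

Lemma~\ref{lem:lines} now gives an abelian subgroup of $G_0$ of index at most $J^t$. By \ref{F2}, there is a characteristic abelian subgroup of index at most $J^{2t}$. Let $A$ be its largest subgroup of order prime to $p$. Then $A$ is normal in $G$, and Theorem~\ref{thm:free} gives
\[
|G_0:A|\le nJ^{2t}=2^{O(t^3\log t)}\le2^{C(\log n)^4}.
\]
If $g\in G$ generates $G/G_0$, then $A\langle g\rangle$ is metabelian and has index at most $|G_0:A|$ in $G$.
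\end{proof}

\section{The order of the autotopism group}\label{sec:order}

Throughout this section, $A$ is the subgroup given by Theorem~\ref{thm:structure}. Since $h$ and $n$ are at most $\log N$, we have
\begin{equation}\label{eq:index}
|G:A|\le h\,2^{C(\log n)^4}=N^{o(1)} .
\end{equation}
We bound $|A|$ in two ways. The first bound is effective when some nucleus is small, and the second when $n$ is bounded. We shall see that one of these two situations always occurs.

\subsection{A bound in terms of the nuclei}

\begin{lemma}\label{lem:nucleus}
For each $i$, we have $|A|\le N\,|\Lambda_i|$.
\end{lemma}

\begin{proof}
Write $V_i$ as a direct sum of irreducible $A$-modules, and let $x$ have a nonzero component in each summand. Since $A$ is abelian, the stabilizer of $x$ in $A$ acts trivially on every summand. It therefore embeds in $\Lambda_i^\times$.
\end{proof}

\begin{lemma}\label{lem:center}
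Let $k_i$ be the dimension of $\cS$ over its $i$-th nucleus, and put $k=\mathrm{lcm}(k_1,k_2,k_3)$. Then $n\le k^2$.
\end{lemma}

\begin{proof}
Let $\mathbb E$ be the field of order $N^{1/k}$. It embeds in each $\Lambda_i$, and we write $\lambda_i$ for the image of $\lambda\in\mathbb E$.

The two nuclei acting on a given space commute. For instance, if $\alpha\in\Lambda_3$ and $\beta\in\Lambda_2$, then
\[
T(\alpha\beta x,y,z)=T(x,\alpha y,\beta z)=T(\beta\alpha x,y,z).
\]
So each $V_i$ is a module over $\mathbb E\otimes_{\F_p}\mathbb E$. It decomposes as $V_i=\bigoplus_\sigma V_{i,\sigma}$, with $\sigma\in\Gal(\mathbb E/\F_p)$, where
\[
\lambda_2=(\lambda^\sigma)_3\ \text{ on }V_{1,\sigma},\qquad
\lambda_3=(\lambda^\sigma)_1\ \text{ on }V_{2,\sigma},\qquad
\lambda_1=(\lambda^\sigma)_2\ \text{ on }V_{3,\sigma}.
\]
For $x\in V_{1,\sigma}$, $y\in V_{2,\tau}$ and $z\in V_{3,\rho}$, we move a scalar through the three arguments and obtain
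\[
T(\lambda_2x,y,z)=T\bigl((\lambda^{\sigma\tau\rho})_2x,y,z\bigr).
\]
Hence $T$ vanishes on $V_{1,\sigma}\times V_{2,\tau}\times V_{3,\rho}$ unless $\sigma\tau\rho=1$.

Put $\Sigma_i=\{\sigma:V_{i,\sigma}\ne0\}$, so that $|\Sigma_i|\le k$. After changing the embeddings of $\mathbb E$ in $\Lambda_2$ and $\Lambda_1$, we may assume that $1\in\Sigma_1\cap\Sigma_2$. Since $T$ is nonsingular,
\[
\sigma\Sigma_2=\Sigma_3^{-1}=\tau\Sigma_1\qquad\text{for all }\sigma\in\Sigma_1,\ \tau\in\Sigma_2.
\]
Thus the three sets $\Sigma_i$ coincide and form a group $\Sigma$.

If $\lambda$ is fixed by $\Sigma$, its two actions on each $V_i$ agree, and they define a solution of \eqref{eq:center}. Therefore $q\ge|\mathbb E|^{1/|\Sigma|}\ge N^{1/k^2}$.
\end{proof}

\subsection{A bound in terms of the center}
Write each $V_i$ as a direct sum of irreducible $\F_qA$-modules. Each summand is a field extension of $\F_q$ on which $A$ acts by multiplications. After extension of scalars to $\overline\F_q$, it has a basis of eigenvectors for $A$ that is permuted cyclically by the Frobenius map $\varphi$. In this way, we obtain a $\varphi$-invariant basis $B_i$ of $V_i\otimes\overline\F_q$. Each $\varphi$-orbit on $B_i$ spans a subspace defined over $\F_q$.

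Let $\Gamma$ be the hypergraph with vertex set $B=B_1\sqcup B_2\sqcup B_3$ whose edges are the triples $\{x,y,z\}$ with $T_q(x,y,z)\ne0$. It is invariant under $\varphi$. A \textbf{fractional perfect matching} is a nonnegative function on the edges whose values on the edges through any given vertex sum to $1$.

\begin{lemma}\label{lem:positive}
The hypergraph $\Gamma$ is connected, and it has a fractional perfect matching that is positive on every edge.
\end{lemma}

\begin{proof}
The $\F_q$-linear solutions of \eqref{eq:center}, written for $T_q$, form a one-dimensional space. The same is then true over $\overline\F_q$. If $\Gamma$ were disconnected, the coordinate projections onto one component would give a nonscalar solution.

For $w:B\to\mathbb R$ and $Y\subseteq B$, write $w(Y)=\sum_{v\in Y}w(v)$. Suppose that no positive fractional perfect matching exists. By Stiemke's theorem of the alternative, there is a function $w$ such that
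\begin{equation}\label{eq:stiemke}
w(B)\le0,\qquad w(e)\ge0\ \text{ for every edge }e,
\end{equation}
with at least one of these inequalities strict. By averaging, we may assume that $w$ is $\varphi$-invariant.

Let $w_0$ be the minimum of $w$ on $B_1$, attained on a $\varphi$-orbit $O$. Choose a nonzero $x\in V_1$ in the span of $O$. The matrix of $T_q(x,\cdot,\cdot)$ with respect to $B_2$ and $B_3$ is invertible, so some term of its determinant is nonzero. Hence there are $n$ edges, all meeting $O$, that cover each vertex of $B_2\cup B_3$ exactly once. Summing \eqref{eq:stiemke} over these edges gives $nw_0+w(B_2)+w(B_3)\ge0$. Therefore
\[
0\ge w(B)\ge w(B_1)-nw_0\ge0 .
\]
So $w(B)=0$, and $w$ is constant on $B_1$. By symmetry, $w$ is also constant on $B_2$ and on $B_3$. Then $w(e)=w(B)/n=0$ for every edge, a contradiction.
\end{proof}

\begin{lemma}\label{lem:incidence}
The incidence vectors $\mathbf 1_e\in\mathbb R^B$ of the edges of $\Gamma$ span a space of dimension at least $2n-1$.
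\end{lemma}

\begin{proof}
Let $\nu$ be a vertex of the polytope of fractional perfect matchings. The incidence vectors of the edges in its support are linearly independent. Let $M$ be their span, and let
\[
\{x_c,y_c,z_c\},\qquad c=1,\dots,a,
\]
be the edges on which $\nu$ equals $1$. These meet no other edge of the support. Each of the remaining $3(n-a)$ vertices lies in at least two edges of the support. Hence
\[
\dim M\ge a+2(n-a)=2n-a .
\]

Let $\mu$ be a positive fractional perfect matching, and put $u_c=\sum_{e\ni z_c}\mu(e)\mathbf 1_e$. We claim that the vectors $\xi\in\mathbb R^a$ with $\sum_c\xi_cu_c\in M$ form a space of dimension at most $1$. The claim gives a span of dimension at least $(2n-a)+(a-1)$, as required.

Let $\xi\ne0$ be such a vector. After changing its sign if necessary, we may assume that $\max_c\xi_c>0$. For an edge $e$, put $\xi(e)=\xi_c$ if $z_c\in e$, and $\xi(e)=0$ if $e$ contains none of $z_1,\dots,z_a$. Every vector of $M$ has equal coordinates at $x_c$, $y_c$ and $z_c$. Therefore
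\[
\xi_c=\sum_{e\ni x_c}\mu(e)\xi(e)=\sum_{e\ni y_c}\mu(e)\xi(e).
\]
Let $I$ be the set of indices at which $\xi$ is maximal. The two sums above are averages with positive weights. So every edge through $x_c$ or $y_c$, with $c\in I$, meets $\{z_c:c\in I\}$.

The edges meeting any one of the sets $\{x_c:c\in I\}$, $\{y_c:c\in I\}$ and $\{z_c:c\in I\}$ have total weight $|I|$. As $\mu$ is positive, these three sets of edges coincide. The corresponding $3|I|$ vertices thus form a union of connected components. By Lemma~\ref{lem:positive}, $|I|=n$, so $\xi$ is constant. This proves the claim.
\end{proof}

\begin{proposition}\label{prop:torus}
There is an integer $r\le n+1$, depending on $\cS$, such that
\[
(q-1)^r\le|G|\le c_1(n)\,h\,(q+1)^r,
\]
where $c_1(n)$ depends only on $n$.
\end{proposition}

\begin{proof}
Let $D$ be the group of triples of maps that are diagonal in the bases $B_i$ and preserve $T_q$. It is a $\varphi$-stable algebraic group over $\overline\F_q$, and
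\[
A\le D(\F_q)\le G_0.
\]
Inside $(\overline\F_q^{\,\times})^{B}$, it is defined by the equations $d_xd_yd_z=1$, one for each edge of $\Gamma$. By Lemma~\ref{lem:incidence}, its identity component is a torus of dimension
\[
r\le3n-(2n-1)=n+1.
\]
The number of components of $D$ is at most the order of the torsion subgroup of $\mathbb Z^B/\langle\mathbf 1_e\rangle$. This is bounded in terms of $n$, because there are only finitely many hypergraphs on $3n$ vertices.

A torus of dimension $r$ over $\F_q$ has between $(q-1)^r$ and $(q+1)^r$ rational points. The assertion now follows from \eqref{eq:index}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The second assertion follows from Proposition~\ref{prop:torus}. For the first, fix $\varepsilon>0$.

If some nucleus has order at most $N^\varepsilon$, then \eqref{eq:index} and Lemma~\ref{lem:nucleus} give $|G|\le N^{1+\varepsilon+o(1)}$. Otherwise $k_i<1/\varepsilon$ for all $i$, and Lemma~\ref{lem:center} gives $n\le\varepsilon^{-6}$. In this case, the second assertion yields $|G|=O_\varepsilon(qN\log N)$.

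In both cases, $|G|\le qN^{1+2\varepsilon}$ for all sufficiently large $N$.
\end{proof}

\subsection{Sharpness and consequences}
A finite field has $h(N-1)^2$ autotopisms. A semifield of dimension $2$ over a central subfield is a field, so the value $n=2$ does not occur.

For $n\ge3$ and $q\ge3$, consider the twisted field on $\F_{q^n}$ given by
\[
x\star y=xy-c\,x^qy^{q^2},\qquad \mathrm N_{q^n/q}(c)\ne0,1 .
\]
It is isotopic to a proper semifield with center $\F_q$; see \cite{Albert,BJJ}. If $a^{q-1}b^{q^2-1}=1$, then $(ax)\star(by)=ab\,(x\star y)$. The homomorphism $(a,b)\mapsto a^{q-1}b^{q^2-1}$ on $\F_{q^n}^\times\times\F_{q^n}^\times$ has an image of order $(N-1)/(q-1)$. Hence
\begin{equation}\label{eq:twisted}
|\Aut(\cS)|\ge(q-1)(N-1).
\end{equation}
For the cyclic semifields with $s=2$ and $m\geq3$, formula \eqref{eq:SZ} gives
\[
|\Aut(\cS)|\ge(q+1)(\sqrt N-1)^2
\]
for every $q$. Thus Theorem~\ref{thm:order} is sharp in all these cases.

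\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) Consider a sequence of semifields with $N\to\infty$ and $\log|G|/\log N\to\theta>1$. By Theorem~\ref{thm:order}, $n$ is bounded along the sequence, so $q\to\infty$. After passing to a subsequence, we may assume that $n$ and the integer $r$ of Proposition~\ref{prop:torus} are constant. Then $\theta=r/n$, which forces $r=n+1$. So $\theta=1+1/n$ with $n\ne2$. Each such value is realized by the fields or by the twisted fields in \eqref{eq:twisted}.

(ii) By Theorem~\ref{thm:order}, we have $n\le3$ once $N$ is large. By Menichetti's theorem \cite{Menichetti}, a finite semifield of dimension $3$ over its center is isotopic to a generalized twisted field.

(iii) A proper semifield has $n\ge3$, so $q\le N^{1/3}$ and $|G|\le N^{4/3+o(1)}$. The collineation group of its plane has order $N^3|G|$ \cite[Chapter VIII]{HP}. The $(N-1)^2$ points off the sides of the triangle correspond to the pairs $(x,y)$ of nonzero vectors in $V_1\times V_2$, so they fall into at least $(N-1)^2/|G|$ orbits.

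For $n=3$, the autotopisms counted in \eqref{eq:twisted} form a group of order $N^{4/3+o(1)}$ that acts semiregularly on these pairs. Hence all three exponents are attained.
\end{proof}

\end{document}
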